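\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\non}[1]{\mathrm{non}(#1)}
\newcommand{\cov}[1]{\mathrm{cov}(#1)}
\newcommand{\baire}{\omega^\omega}
\newcommand{\Baire}{[\omega]^\omega}
\newcommand{\ros}{\mathfrak{ros}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\unb}{\mathfrak{b}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\rea}{\mathfrak{r}}
\newcommand{\ie}[1]{\mathfrak{e}_{#1}}
\newcommand{\ed}[1]{\widehat{\mathfrak{e}_{#1}}}
\newcommand{\inj}{\textup{1-1}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
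\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\sub}{\subseteq}

\title[Free sets and eventually different reals]{On free sets for injective functions and eventually different reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite set $A\sub\omega$ is \emph{*-free} for $f\in\baire$ if $f[A]\cap A$ is finite. By a short coding argument, we turn eventually different reals into *-free sets for injective functions. This gives a simple proof of the main results of Mart\'{\i}nez-Celis and \.Zuchowski on the cardinals $\ros_{\inj}$ and $\Delta_{\inj}$ and on Banakh's cardinals $\Delta$ and $\widehat{\Delta}$. It also determines these cardinals: $\Delta=\Delta_{\inj}=\non{\MM}$ and $\widehat{\Delta}=\ros_{\inj}=\cov{\MM}$.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\in\Baire$ is called \emph{*-free} for a function $f\in\baire$ if $f[A]\cap A$ is finite. Following \cite{MZ}, we attach two cardinals to a class of functions.

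\begin{definition}
For $\Gamma\sub\baire$, let
\begin{align*}
\ros_\Gamma&=\min\big\{|\AAA| : \AAA\sub\Baire \text{ and } \forall f\in\Gamma\;\exists A\in\AAA\;\big(|f[A]\cap A|<\aleph_0\big)\big\},\\
\Delta_\Gamma&=\min\big\{|\FF| : \FF\sub\Gamma \text{ and } \forall A\in\Baire\;\exists f\in\FF\;\big(|f[A]\cap A|=\aleph_0\big)\big\}.
\end{align*}
When $\Gamma$ is the class of injections without fixed points, we write $\ros_{\inj}$ and $\Delta_{\inj}$.
\end{definition}

The first of these comes from the study of Rosenthal families. Koszmider and Mart\'{\i}nez-Celis \cite{KM} showed that $\ros_\Gamma$ equals $\rea$ for the class of all functions without fixed points, and $\min\{\dom,\rea\}$ for the finite-to-one functions among them. In \cite[Question 3]{KM} they asked for the value of $\ros_{\inj}$.

The second appears in large-scale topology. Let $I_\omega$ be the class of involutions of $\omega$ with at most one fixed point. Banakh \cite{Banakh} proved that the least weight $\Delta$ of a finitary coarse structure on $\omega$ without infinite discrete subspaces equals $\Delta_{I_\omega}$, and he defined its dual by $\widehat{\Delta}=\ros_{I_\omega}$. We take these two formulas as the definitions of $\Delta$ and $\widehat{\Delta}$. He also introduced a related pair $\Sigma$, $\widehat{\Sigma}$, and obtained the following bounds.

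\begin{theorem}[Banakh]\label{banakh}
\begin{gather*}
\max\{\unb,\spl,\cov{\NN}\}\leq\Delta\leq\Sigma\leq\non{\MM},\\
\cov{\MM}\leq\widehat{\Sigma}\leq\widehat{\Delta}\leq\min\{\dom,\rea,\non{\NN}\}.
\end{gather*}
\end{theorem}

These bounds were improved in \cite{MZ}, whose three main theorems we collect in one statement. Here $\ie{g}$ and $\ed{g}$ are the infinitely equal and eventually different numbers below $g$ (see Definition \ref{defeg}).

\begin{theorem}[Mart\'{\i}nez-Celis, \.Zuchowski]\label{mz}
Let $\kappa$ stand for either of $\Delta_{\inj}$, $\Delta$, and let $\lambda$ stand for either of $\ros_{\inj}$, $\widehat{\Delta}$.
\begin{enumerate}
\item $\cov{\MM}\leq\lambda\leq\min\{\dom,\rea,\min_g\ed{g}\}$.
\item $\sup_g\ie{g}\leq\kappa$.
\item It is consistent with ZFC that $\lambda<\min\{\dom,\rea,\non{\NN}\}$.
\item It is consistent with ZFC that $\max\{\unb,\spl,\cov{\NN},\sup_g\ie{g}\}<\kappa$.
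\end{enumerate}
\end{theorem}

Their proof rests on three constructions. First, an analysis of orbits replaces an injection by four involutions, which leads to $\Delta=\Delta_{\inj}$ and $\widehat{\Delta}=\ros_{\inj}$. Second, a counting argument over two interval partitions adapted to $g$ gives the bounds involving $\ie{g}$ and $\ed{g}$. Third, a sequence of finite measures defines an $F_\sigma$ ideal, whose associated Mathias forcing is iterated to increase $\Delta_{\inj}$.

In this note we replace all three by one lemma with a proof of a few lines, Lemma \ref{coding}. Theorem \ref{mz} then follows from elementary comparisons and two classical models. Combined with the Bartoszy\'nski--Miller characterization of $\non{\MM}$ and $\cov{\MM}$, which our proof of Theorem \ref{mz} does not need, the lemma also gives the exact values.

\begin{theoreml}\label{main}
$\Delta=\Delta_{\inj}=\non{\MM}$ and $\widehat{\Delta}=\ros_{\inj}=\cov{\MM}$.
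\end{theoreml}

This answers \cite[Question 3]{KM} and \cite[Question 3]{MZ}. By Theorem \ref{banakh}, it also yields $\Sigma=\non{\MM}$ and $\widehat{\Sigma}=\cov{\MM}$, which settles what remained of \cite[Problems 2.3 and 2.5]{BP}. We have not found Theorem \ref{main} in the literature. An analogous equality for another cardinal defined by permutations, the rearrangement number, was recently proved by Rodrigues \cite{Rodrigues}.

The closest earlier argument is the proof of \cite[Theorem 4.3]{MZ}. There too, the points of a sparse set code finite pieces of a real, and they are tested against the images and preimages of smaller numbers. Coding of this kind is familiar from Bartoszy\'nski's work \cite{Bart}. Our change is to let the \emph{value} of each point decide how much of the real the next point codes. No partition has to be fixed in advance, so both the counting and the bound $g$ disappear. The remaining ingredients are standard, and are credited where they occur.

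Section 2 contains the coding lemma, parts (1) and (2) of Theorem \ref{mz}, and Theorem \ref{main}. Section 3 contains parts (3) and (4). For notation and for the classical cardinal invariants we refer to \cite{BJ} and \cite{Blass}.

\section{$\Delta_{\inj}$, $\ros_{\inj}$ and eventually different reals}

We write $x=^\infty y$ if $x(n)=y(n)$ for infinitely many $n$. Otherwise, $x$ and $y$ are \emph{eventually different}. Throughout, $g\in\baire$ is strictly increasing with $g(0)>0$, and $\prod g$ stands for $\prod_{n\in\omega}g(n)$.

\begin{definition}\label{defeg}
Let
\begin{align*}
\ie{g}&=\min\big\{|\HH| : \HH\sub\textstyle\prod g \text{ and } \forall x\in\prod g\;\exists y\in\HH\;(x=^\infty y)\big\},\\
\ed{g}&=\min\big\{|\HH| : \HH\sub\textstyle\prod g \text{ and } \forall y\in\prod g\;\exists x\in\HH\;\neg(x=^\infty y)\big\}.
\end{align*}
The cardinals $\ie{\omega}$ and $\ed{\omega}$ are defined in the same way, with $\baire$ in place of $\prod g$.
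\end{definition}

We begin with the coding. Let $(b)_k$ be the exponent of the $k$-th prime in the factorization of $b$, where $k\in\omega$ and $(0)_k=0$. Any finite sequence of natural numbers is an initial segment of $\langle (b)_k:k\in\omega\rangle$ for infinitely many $b$. So, for $x\in\baire$, we can define $A_x=\{a_n:n\in\omega\}$ by $a_0=0$ and
$$
a_{n+1}=\min\big\{b>a_n : (b)_k=x(k)\text{ for all }k\leq 2a_n+1\big\}.
$$
For an injection $f\in\baire$, define $y_f\in\baire$ by
$$
y_f(2a)=\big(f(a)\big)_{2a}\qquad\text{and}\qquad y_f(2a+1)=\big(f^{-1}(a)\big)_{2a+1},
$$
with $y_f(2a+1)=0$ if $a$ is not in the range of $f$.

\begin{lemma}\label{coding}
Let $x\in\baire$ and let $f\in\baire$ be an injection with finitely many fixed points. If $f[A_x]\cap A_x$ is infinite, then $x=^\infty y_f$.
\end{lemma}

\begin{proof}
There are infinitely many pairs $a<b$ in $A_x$ such that $f(a)=b$ or $f(b)=a$. Since $f$ is injective, each $a$ lies in at most two of them, so infinitely many $a$ occur. For each such pair, the definition of $A_x$ gives $(b)_k=x(k)$ for all $k\leq 2a+1$. If $f(a)=b$, then $y_f(2a)=(b)_{2a}=x(2a)$. If $f(b)=a$, then $y_f(2a+1)=(b)_{2a+1}=x(2a+1)$.
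\end{proof}

Let $\Inv$ be the class of involutions of $\omega$ without fixed points. In the next theorem, the bounds involving $\MM$ are known from \cite{Banakh}; we include the usual category argument.

\begin{theorem}\label{bounds}
Let $\Gamma\supseteq\Inv$ be a class of injections, each having finitely many fixed points. Then
$$
\ie{\omega}\leq\Delta_\Gamma\leq\non{\MM}\qquad\text{and}\qquad\cov{\MM}\leq\ros_\Gamma\leq\ed{\omega}.
$$
In particular, this holds for the pair $\Delta_{\inj}$, $\ros_{\inj}$ and for the pair $\Delta$, $\widehat{\Delta}$.
\end{theorem}

\begin{proof}
($\ie{\omega}\leq\Delta_\Gamma$): Let $\FF$ witness $\Delta_\Gamma$. For every $x\in\baire$ there is $f\in\FF$ with $f[A_x]\cap A_x$ infinite, and then $x=^\infty y_f$ by Lemma \ref{coding}. So $\{y_f:f\in\FF\}$ witnesses $\ie{\omega}$.

($\ros_\Gamma\leq\ed{\omega}$): Let $\HH$ witness $\ed{\omega}$. For every $f\in\Gamma$ there is $x\in\HH$ eventually different from $y_f$, and then $A_x$ is *-free for $f$ by Lemma \ref{coding}. So $\{A_x:x\in\HH\}$ witnesses $\ros_\Gamma$.

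($\Delta_\Gamma\leq\non{\MM}$ and $\cov{\MM}\leq\ros_\Gamma$): The set $\Inv$ is closed in $\baire$ and has no isolated points, so $\non{\MM}$ and $\cov{\MM}$ can be computed in $\Inv$. Its basic open sets are given by finitely many disjoint transpositions. For $A\in\Baire$ and $n\in\omega$, the open set
$$
\{f\in\Inv : \exists a\in A\;(a\geq n\text{ and }f(a)\in A)\}
$$
is dense, as we can always add a transposition of two unused elements of $A$ above $n$. Hence $M_A=\{f\in\Inv : A\text{ is *-free for }f\}$ is meager. It follows that every nonmeager subset of $\Inv$ witnesses $\Delta_\Gamma$, and that if $\AAA$ witnesses $\ros_\Gamma$, then the meager sets $M_A$, $A\in\AAA$, cover $\Inv$.
\end{proof}

To finish the proof of parts (1) and (2) of Theorem \ref{mz}, we need only the following well-known comparisons.

\begin{proposition}\label{compare}
For every $g$ we have $\ie{g}\leq\ie{\omega}$ and $\ed{\omega}\leq\min\{\dom,\rea,\ed{g}\}$.
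\end{proposition}

\begin{proof}
For $y\in\baire$ let $\bar y(n)=\min\{y(n),g(n)-1\}$. If $x\in\prod g$ and $x=^\infty y$, then $x=^\infty\bar y$. This gives both $\ie{g}\leq\ie{\omega}$ and $\ed{\omega}\leq\ed{g}$. If $D$ is a dominating family, then $\{d+1:d\in D\}$ witnesses $\ed{\omega}$, so $\ed{\omega}\leq\dom$.

For $\rea$, identify $\baire$ with $\prod_n[\omega]^{2n+2}$. Let $\mathcal{R}\sub\Baire$ be a family such that no single set splits all its members. For $R\in\mathcal{R}$, let $x_R(n)$ be the set of the first $2n+2$ elements of $R$. Given $y\in\prod_n[\omega]^{2n+2}$, recursively choose $u_n,v_n\in y(n)$ so that all the chosen numbers are distinct. If $x_R=^\infty y$, then $\{u_n:n\in\omega\}$ splits $R$. So some $x_R$ is eventually different from $y$.
\end{proof}

For the exact values we use a classical result (\cite{Bart}, \cite{Miller2}; see \cite[Section 2.4]{BJ}).

\begin{theorem}[Bartoszy\'nski, Miller]\label{bm}
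$\ie{\omega}=\non{\MM}$ and $\ed{\omega}=\cov{\MM}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bm}, all four inequalities in Theorem \ref{bounds} are equalities.
\end{proof}

The same proof answers \cite[Question 4]{MZ}.

\begin{corollary}
If $\Gamma$ is the class of strictly increasing functions without fixed points, then $\Delta_\Gamma=\non{\MM}$ and $\ros_\Gamma=\cov{\MM}$.
\end{corollary}

\begin{proof}
The first two parts of the proof of Theorem \ref{bounds} did not use $\Inv\sub\Gamma$. The third works with $\Gamma$ in place of $\Inv$, as in \cite[Proposition 3.5]{MZ}. Indeed, $\Gamma$ is closed and has no isolated points, and any finite initial segment of a member of $\Gamma$ can be extended so as to send a large element of $A$ to another element of $A$. Now apply Theorem \ref{bm}.
\end{proof}

\section{Consistency results}

In view of Theorem \ref{bounds}, parts (3) and (4) of Theorem \ref{mz} reduce to statements about $\ed{\omega}$ and $\ie{\omega}$, and these hold in standard models. For part (3) we use the same model and the same reasoning as \cite[Theorem 5.4]{MZ}.

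\begin{theorem}
It is consistent with ZFC that $\ros_{\inj}$ and $\widehat{\Delta}$ are both smaller than $\min\{\dom,\rea,\non{\NN}\}$.
\end{theorem}

\begin{proof}
Consider the Mathias model over a model $V$ of CH (see \cite[Section 11.8]{Blass} and \cite[Section 7.4.A]{BJ}). It satisfies $\unb=\spl=\aleph_2$. Since $\unb\leq\min\{\dom,\rea\}$ and $\spl\leq\non{\NN}$, we get $\min\{\dom,\rea,\non{\NN}\}\geq\aleph_2$.

Let $g(n)=2^n+1$. By the Laver property, for every $y\in\prod g$ there is $S\in V$ with $|S(n)|\leq 2^n$ and $y(n)\in S(n)$ for all $n$. The function $n\mapsto\min(g(n)\setminus S(n))$ belongs to $V$ and never agrees with $y$. Thus $\ed{\omega}\leq\ed{g}\leq\aleph_1$, and Theorem \ref{bounds} applies.
\end{proof}

For part (4) we use Miller's \emph{eventually different forcing} $\mathbf{E}$. Its conditions are pairs $\langle s,F\rangle$ with $s\in\omega^{<\omega}$ and $F\sub\baire$ finite. We put $\langle t,G\rangle\leq\langle s,F\rangle$ if $s\sub t$, $F\sub G$, and $t(i)\neq y(i)$ whenever $y\in F$ and $|s|\leq i<|t|$. This is a $\sigma$-centered Souslin forcing, and its generic real is eventually different from all ground model reals. We rely on three classical facts about finite support iterations over a model $V$.
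\begin{itemize}
\item[(a)] After an iteration of $\mathbf{E}$, the family $V\cap\baire$ is unbounded \cite[Section 5]{Miller}.
\item[(b)] After an iteration of Souslin ccc forcings, the family $V\cap\Baire$ is splitting \cite[Section 3]{JS}.
\item[(c)] An iteration of $\sigma$-centered forcings of length less than $(2^{\aleph_0})^+$ is $\sigma$-centered \cite{Tall}.
\end{itemize}

The next lemma is also well known; it is the usual reason why $\sigma$-centered forcings add no random reals (see \cite[Section 6.5]{BJ} and \cite[Section 4]{CM}).

\begin{lemma}\label{centered}
If $\mathbf{Q}$ is $\sigma$-centered and $g\in V$, then $\mathbf{Q}$ forces that $V\cap\prod g$ witnesses $\ie{g}$.
\end{lemma}

\begin{proof}
Write $\mathbf{Q}=\bigcup_n Q_n$ with each $Q_n$ centered, and let $\dot x$ be a name for an element of $\prod g$. For all $n$ and $k$ there is $y_n(k)<g(k)$ such that no condition in $Q_n$ forces $\dot x(k)\neq y_n(k)$. Otherwise, $g(k)$ conditions from $Q_n$ would have a common extension excluding every value of $\dot x(k)$. Choose $y\in\prod g$ with $y=^\infty y_n$ for all $n$. Then no condition can force, for a fixed $m$, that $\dot x(k)\neq y(k)$ for all $k\geq m$. So $\dot x=^\infty y$ is forced.
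\end{proof}

\begin{theorem}
It is consistent with ZFC that $\Delta_{\inj}$ and $\Delta$ are both larger than $\max\{\unb,\spl,\cov{\NN},\sup_g\ie{g}\}$.
\end{theorem}

\begin{proof}
Over a model of CH, force with the finite support iteration of $\mathbf{E}$ of length $\omega_2$. Let $V_\alpha$ be the model at stage $\alpha<\omega_2$. Each $V_\alpha$ satisfies CH, and every set of $\aleph_1$ reals of the final model is contained in some $V_\alpha$. The generic real added at that stage is eventually different from all of them, so $\ie{\omega}\geq\aleph_2$. By Theorem \ref{bounds}, both $\Delta_{\inj}$ and $\Delta$ are at least $\aleph_2$. The other cardinals are at most $\aleph_1$:
\begin{itemize}
\item $\unb=\spl=\aleph_1$ by (a) and (b).
\item Given $g$, choose $\alpha$ with $g\in V_\alpha$. Every $x\in\prod g$ lies in some $V_\beta$ with $\alpha<\beta<\omega_2$, and $V_\beta$ is a $\sigma$-centered extension of $V_\alpha$ by (c). By Lemma \ref{centered}, $V_\alpha\cap\prod g$ witnesses $\ie{g}$, so $\ie{g}\leq\aleph_1$.
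\item For $g(n)=2^n$, each set $\{x\in\prod g : x=^\infty y\}$ is null in the product measure, by the Borel--Cantelli lemma. Hence $\cov{\NN}\leq\ie{g}\leq\aleph_1$. \qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{mz}.

\end{document}
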